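\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\title[Groups quasi-isometric to spaces with horoballs]{Groups quasi-isometric to spaces with horoballs are lattices: a proof by invariant energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

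\begin{abstract}
We give a simpler proof of the theorem of Groves--Stark--Walsh--Whyte that a finitely generated group quasi-isometric to a space with a horoball is two-ended or virtually a uniform rank-one lattice. One boundary argument, which differentiates no quasiconformal map, produces the symmetric space and both the uniform and the non-uniform lattices.
\end{abstract}

\maketitle

\section{Introduction}

A rank-one symmetric space of non-compact type has two kinds of coarse model. One is the Cayley graph of a uniform lattice. The other is the cusped space of a non-uniform lattice, built by attaching horoballs to a Cayley graph. Groves--Stark--Walsh--Whyte showed that, apart from the line, no other geometry has models of both kinds. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{GSWW}}] \label{thm:main}
Suppose that a proper metric space $X'$, a finitely generated group $\Gamma$, and a space with a horoball $Y$ are all quasi-isometric. Then:
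\begin{enumerate}
\item $X'$ is quasi-isometric to a space $X$ which is either $\R$ or a rank-one symmetric space of non-compact type;
\item $\Gamma$ is virtually a uniform lattice in $\Isom(X)$;
\item if $Y$ is quasi-isometric to the cusped space of a finitely generated relatively hyperbolic pair $(H,\bP)$, then $H$ is virtually a non-uniform lattice in $\Isom(X)$ when $X\neq\R$, and is finite when $X=\R$.
\end{enumerate}
\end{thm}

Spaces with a horoball are defined in Section~\ref{sec:horoballs}. The word \emph{virtually} allows passage to a finite-index subgroup and then to a quotient by a finite normal subgroup. In (3) it is understood that there is a cusp, that is, $\bP\ne\emptyset$. The case $X=\R$ of (3) is the degenerate one described after the statement in~\cite{GSWW}.

The proof in \cite{GSWW} shows that $\Gamma$ is quasi-isometric to $N\rtimes\R$ for a Carnot group $N$, and then quotes three rigidity theorems. Dymarz--Fisher--Xie \cite[Corollary 1.2]{DFX} make the quasi-action of $\Gamma$ isometric. Their proof uses Pansu's differentiability theorem \cite{Pan89}, the equality of modulus and capacity, and a characterization of conformal maps by capacities. Caprace--Cornulier--Monod--Tessera \cite[Proposition 5.10]{CCMT} identify the isometry group. Part (3) comes from Healy--Hruska \cite[Theorem 1.3]{HH}, which rests in turn on the classical rigidity theorems for rank-one spaces \cite{Tuk86,Cho96,Pan89}. None of these results is used here.

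\subsection{Connection to group boundaries}
We treat $\Gamma$ and $H$ together, through their actions on the sphere $\Sigma=N\cup\{\infty\}$. This is possible because the next statement assumes no cocompactness.

\begin{thm} \label{thm:boundary}
Let $N$ be a Carnot group of dimension at least $2$, and let $L$ be a countable, uniformly quasi-M\"obius group of homeomorphisms of $\Sigma$. Suppose that $L$ does not fix $\infty$ and that almost every point of $N$ is conical. Then $N$ is the horospherical group of a rank-one symmetric space $X$, and some homeomorphism $\Sigma\to\p X$ conjugates $L$ into $\Isom(X)$.
\end{thm}

\subsection{Method of proof}
We reach $N$ by the idea of \cite{GSWW}: bound the growth of the horoball group, as Dahmani--Yaman \cite{DY} do, and send a basepoint up the horoball. An exact distance formula reduces this stage, which is Section~3 and Theorem~4.1 of \cite{GSWW}, to a packing count and one ultralimit (Proposition~\ref{prop:cone}).

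For Theorem~\ref{thm:boundary} we magnify an invariant measurable structure at a conical point. This is the method of Sullivan \cite{Sul} and Tukia \cite{Tuk86}, also followed in \cite{DFX}. The simplification is that we never show that the resulting maps are conformal, or extend them to $N\rtimes\R$. We keep track only of an energy of functions. Taking a supremum over $L$ makes the energy $L$-invariant, and magnifying makes it translation-invariant as well. Its symmetry group is then locally compact and $2$-transitive on a sphere, so it is a rank-one Lie group by a classical theorem of Tits.

The description of quasiconformal maps by their action on functions of finite energy is classical; see Lelong-Ferrand \cite{LF}. Kleiner \cite{Kle} discusses invariant conformal structures and their symmetry groups on more general boundaries. Freeman \cite{Fre} and Freeman--Le~Donne \cite{FLD} used the theorem of Tits to recognize rank-one boundaries among spaces with inversions.

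Apart from standard facts on hyperbolic spaces and Sobolev functions, we quote the five theorems stated in Section~\ref{sec:prelim}. Three of them (Theorems~\ref{thm:circle}, \ref{thm:bowditch} and~\ref{thm:GP}) already enter the proof in \cite{GSWW}, directly or through \cite{HH}. The other two are the theorem of Tits and a capacity estimate.

\section{Preliminaries} \label{sec:prelim}

\subsection{Rank-one symmetric spaces}
Up to scale, a rank-one symmetric space of non-compact type is a hyperbolic space $X=\Hy^n_\K$ with $n\geq 2$. In the stabilizer of a point of $\p X$ in $\Isom(X)^\circ$, the $\Ad$-unipotent elements form the \emph{horospherical group} $U$, which acts simply transitively on the rest of $\p X$. The group $U$ determines $X$, since $\dim U=n\dim\K-1$ and $\dim[U,U]=\dim\K-1$.

\begin{thm}[Tits; see {\cite[Theorem 3.3]{Kra}}] \label{thm:tits}
Let a locally compact, $\sigma$-compact group $G$ act continuously, faithfully and $2$-transitively on a sphere $\Sigma$ of positive dimension. Then for some rank-one symmetric space $X$, a homeomorphism $\Sigma\to\p X$ identifies $G$ with $\Isom(X)$ or $\Isom(X)^\circ$.
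\end{thm}

An action on a sphere is a \emph{convergence action} if every sequence of distinct group elements has a subsequence converging to a constant, locally uniformly off one point. Such an action has finite kernel. A point $\xi$ is \emph{conical} if there are group elements $g_j$ and points $a\neq b$ with $g_j\xi\to a$ and $g_j\to b$ locally uniformly off $\xi$. It is \emph{bounded parabolic} if its stabilizer has limit set $\{\xi\}$ and acts cocompactly on the complement of $\xi$. We call a convergence action \emph{geometrically finite} if every point is of one of these two kinds. The limit set is then the whole sphere, so there is no global fixed point \cite{Tuk94}.

\begin{thm}[\cite{Tuk88,Gab,CJ}] \label{thm:circle}
An orientation-preserving convergence action on the circle is topologically conjugate to the boundary action of an isometric action on $\Hy^2_\R$.
\end{thm}

\begin{thm}[\cite{Bow95}] \label{thm:bowditch}
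Let $X$ be a rank-one symmetric space. A subgroup of $\Isom(X)$ whose action on $\p X$ is a geometrically finite convergence action is a lattice. It is uniform exactly when there are no bounded parabolic points.
\end{thm}

\subsection{Horoballs and cusped spaces} \label{sec:horoballs}
For a geodesic space $(Z,d)$, let $\Con(Z)$ be $Z\times(0,\infty)$ with the path metric $\rho$ in which a curve $(z,s)$ has speed $\sqrt{|\dot z|^2+\dot s^2}/s$.

\begin{defn}[Space with a horoball]
Let $Z$ be a proper length space quasi-isometric to a finitely generated group $\Lambda$. The subset $Z\times[1,\infty)$ of $\Con(Z)$, with its path metric, is a \emph{horoball over $\Lambda$}. A \emph{space with a horoball} is formed by gluing it to a length space along a map defined on $Z\times\{1\}$ and taking the resulting length metric.
\end{defn}

The substitution $s=e^t$ gives the warped horoballs of \cite{GSWW}. That paper also asks that the second length space be proper and the quasi-isometry equivariant; we need neither condition.

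Let $H$ be finitely generated, and let $\bP$ be a finite, non-empty family of finitely generated subgroups. Take a Cayley graph of $H$ containing a Cayley graph of each $P\in\bP$, and attach a horoball over $P$ along every coset of every $P$. This is the \emph{cusped space}; its usual variants are all quasi-isometric \cite[Appendix A]{GMS}. It is proper and geodesic, and $H$ acts on it properly by isometries. The pair $(H,\bP)$ is \emph{relatively hyperbolic} if this space is hyperbolic. If in addition every $P$ is infinite, then the countably many horoball centers are bounded parabolic and all other boundary points are conical \cite{Bow12}. For a hyperbolic group acting on its own boundary, every point is conical.

\subsection{Carnot groups}
A \emph{Carnot group} is a simply connected nilpotent Lie group $N$ whose Lie algebra has a grading $V_1\oplus\dots\oplus V_k$ generated by $V_1$. We write $0$ for its identity. Fix a basis $X_1,\dots,X_m$ of $V_1$, viewed as left-invariant vector fields, and put $\nabla u=(X_1u,\dots,X_mu)$. Declaring the basis orthonormal defines the Carnot--Carath\'eodory metric $d$. It is proper, geodesic and left-invariant, and the dilation automorphism $\delta_r$ scales it by $r$. We normalize Haar measure so that $|B(x,r)|=r^Q$, where $Q=\sum i\dim V_i$. In particular, the Lebesgue differentiation theorem holds.

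\begin{thm}[\cite{Gro,Pan83}] \label{thm:GP}
Every asymptotic cone of a finitely generated group $\Lambda$ of polynomial growth is bi-Lipschitz to a Carnot group, which is trivial exactly when $\Lambda$ is finite.
\end{thm}

For distinct points of the sphere $\Sigma=N\cup\{\infty\}$, set
\[ [x,y,z,w]=\frac{d(x,y)\,d(z,w)}{d(x,z)\,d(y,w)}, \]
omitting the factors that involve $\infty$. Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $g$ of $\Sigma$ is \emph{$\eta$-quasi-M\"obius} if $[gx,gy,gz,gw]\le\eta([x,y,z,w])$ always holds. A family is \emph{uniformly quasi-M\"obius} if one $\eta$ serves for all its members. We use the usual compactness property (see \cite{BK}): if a uniformly quasi-M\"obius sequence $f_j$ takes triples $\tau_j$ to triples $\tau_j'$, and both stay in a compact set of distinct triples, then a subsequence converges uniformly to a homeomorphism.

Now assume $\dim N\ge2$, so that $Q>1$. Let $\cA$ be the space of $u\in C(\Sigma)$ whose distributional gradient $\nabla u$ lies in $L^Q(N)$. Write $\mu_u=|\nabla u|^Q\,dx$, a finite measure on $\Sigma$. Three elementary facts are needed.
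\begin{enumerate}
\item[(A1)] Each $u\in\cA$ is a uniform limit of smooth functions $u_j$, constant near $\infty$, with $\nabla u_j\to\nabla u$ in $L^Q$. (Assuming $u(\infty)=0$, mollify $(u-t)^+-(u+t)^-$ for small $t>0$.)
\item[(A2)] If $u_j\in\cA$ converge uniformly to $u$ and $\nabla u_j$ is bounded in $L^Q$, then $u\in\cA$ and $\nabla u_j\to\nabla u$ weakly, since $L^Q$ is reflexive. For any norm on $\R^m$ and any Borel set $A$, the convex functional $F\mapsto\int_A\|F\|^Q$ is weakly lower semicontinuous.
\item[(A3)] For any neighborhood $W$ of a point $x\in\Sigma$, there are $u\in\cA$ equal to $1$ near $x$ and to $0$ off $W$, with $\mu_u(\Sigma)$ arbitrarily small. (Truncating $-1-t^{-1}\log d(x,\cdot)$ to $[0,1]$ gives $\mu_u(\Sigma)\le Qt^{1-Q}$; let $t\to\infty$. If $x=\infty$, use $1/d(0,\cdot)$ in place of $d(x,\cdot)$.)
\end{enumerate}
Unlike points, continua have positive capacity. This is the Loewner property of Carnot groups; it passes from smooth functions to $\cA$ by (A1).

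\begin{thm}[\cite{Hei}, {\cite[Sections 5 and 6]{HK}}] \label{thm:loewner}
For each compact $T\subset N$ and $c>0$ there is $c'>0$ with the following property. If $u\in\cA$ equals $0$ on one continuum and $1$ on another, both lying in $T$ and of diameter at least $c$, then $\mu_u(\Sigma)\ge c'$.
\end{thm}

\section{Horoball geometry}

Distances in a horoball can be read off from the hyperbolic plane.

\begin{lemma}[Distance formula]
Both in $\Con(Z)$ and in the path metric of $Z\times[1,\infty)$,
\begin{equation} \label{eq:dist}
\cosh\rho\bigl((z,s),(z',s')\bigr)=\frac{d(z,z')^2+s^2+s'^2}{2ss'}.
\end{equation}
\end{lemma}
\begin{proof}
The formula gives the distance from $(0,s)$ to $(d(z,z'),s')$ in the upper half-plane. The map $(y,t)\mapsto(d(z,y),t)$ to the half-plane does not increase lengths. Conversely, the hyperbolic segment between these two points lifts along a geodesic $[z,z']$ to a path of the same length, whose height is at least $\min(s,s')$.
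\end{proof}

\begin{prop}[Reduction to a Carnot group] \label{prop:cone}
If a finitely generated group $\Gamma$ is quasi-isometric to a space $Y$ with a horoball over $\Lambda$, then $\Gamma$ is quasi-isometric to $\Con(N)$ for a Carnot group $N$. The group $N$ is trivial exactly when $\Lambda$ is finite.
\end{prop}
\begin{proof}
Let $Z\times[1,\infty)$ be the horoball and $\phi\colon Y\to\Gamma$ a quasi-isometry. The gluing takes place at distance $\log s$ from $(z,s)$, so the ball of radius $\frac13\log s$ about this point is the same metric space in $Y$ as in $\Con(Z)$.

Choose $R>0$ so that points at distance at least $R$ have distinct images under $\phi$. Balls of a given radius in $\Gamma$ have the same finite size. Hence there is $J$ such that an $R$-separated subset of a $2R$-ball in $Y$ has at most $J$ points. By \eqref{eq:dist}, two points at height $s$ satisfy $d=2s\sinh(\rho/2)$. So an $r$-separated subset of a $2r$-ball in $Z$, placed at height $s=r/(2\sinh(R/2))$, is an $R$-separated subset of a $2R$-ball. For all $r$ at least some $r_0$ this is a ball of $Y$, and therefore $J$ balls of radius $r$ cover any $2r$-ball of $Z$. By induction, $J^k$ balls of radius $r_0$ cover any ball of radius $2^kr_0$. Thus $\Lambda$ has polynomial growth.

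Fix $z_0\in Z$ and a non-principal ultrafilter $\omega$. Put $Z_\omega=\lim_\omega(Z,d/j,z_0)$ and $y_j=(z_0,j)\in Y$. The right side of \eqref{eq:dist} is continuous, and is unchanged when $d,s,s'$ are scaled together. Hence $((z_j),s)\mapsto((z_j,js))$ embeds $\Con(Z_\omega)$ isometrically in $\lim_\omega(Y,y_j)$. This map is onto, because a bound on $\rho(y_j,(z_j,s_j))$ bounds $|\log(s_j/j)|$ and $d(z_0,z_j)/j$. Now $\phi$ induces a quasi-isometry from this ultralimit to $\lim_\omega(\Gamma,\phi(y_j))$, which is isometric to $\Gamma$ since $\Gamma$ is homogeneous and has finite balls. Finally, $Z_\omega$ is bi-Lipschitz to a Carnot group $N$ by Theorem~\ref{thm:GP}, and by \eqref{eq:dist} a bi-Lipschitz change of $d$ changes $\rho$ by a bounded amount.
\end{proof}

We also record the standard description of the boundary of $\Con(N)$.

\begin{lemma}[Boundary action] \label{lem:action}
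Let $N$ be a non-trivial Carnot group. A proper geodesic space quasi-isometric to $\Con(N)$ is hyperbolic with boundary $\Sigma$. A proper isometric action of a discrete group on such a space induces a uniformly quasi-M\"obius convergence action on $\Sigma$.
\end{lemma}
\begin{proof}
For $a=(x,s)$ and $b=(y,t)$, put $D(a,b)=d(x,y)+s+t$. By \eqref{eq:dist}, $\rho(a,b)=2\log(D(a,b)/\sqrt{st})+O(1)$. Up to bounded error this is the cone metric of Bonk--Schramm, so it is hyperbolic \cite[Section 7]{BoS}. (Their base is bounded, but a dilation moves any four points into the cone over the unit ball.) Gromov products at $o=(0,1)$ satisfy
\[ e^{-(a|b)_o}\asymp\frac{D(a,b)}{D(a,o)\,D(b,o)}. \]
So the boundary is $\Sigma$, and the cross-ratios of $e^{-(\cdot|\cdot)_o}$ agree with those of $d$ up to a bounded factor. The given action yields a proper quasi-action on $\Con(N)$. On the boundary of any proper geodesic hyperbolic space, a proper quasi-action induces a convergence action \cite{Tuk94} which is uniformly quasi-M\"obius \cite[Chapter 5]{BuS}.
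\end{proof}

\section{Invariant energies}

Throughout this section $N$ and $L$ are as in Theorem~\ref{thm:boundary}, and the elements of $L$ are $\eta$-quasi-M\"obius. The first lemma is known in much greater generality \cite{KM,HKST}. We include a version of the usual smoothing argument, to show that it requires no theory of quasiconformal maps.

\begin{lemma}[Quasi-invariance] \label{lem:quasi}
There is $K=K(N,\eta)$ such that, for all $g\in L$ and $u\in\cA$, we have $u\circ g\in\cA$ and $g_*\mu_{u\circ g}\le K^Q\mu_u$.
\end{lemma}
\begin{proof}
Constants $C$ depend only on $N$ and $\eta$. Let $p=g^{-1}(\infty)$, and let $B=B(x,\varepsilon)$ be an open ball with $p\notin B(x,2\varepsilon)$. For $y\in B\setminus\{x\}$ and $z\notin B\cup\{p\}$, the triangle inequality gives $[x,y,z,p]\le3$, so $d(gx,gy)\le\eta(3)\,d(gx,gz)$. Hence $gB$ contains a ball of radius $\diam(gB)/(2\eta(3))$, and
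\begin{equation} \label{eq:round}
(\diam gB)^Q\le C\,|gB|.
\end{equation}

It suffices to compare the two measures on compact sets $A\subseteq\Sigma$. By (A1) and (A2), we may assume that $u$ is smooth and that $\nabla u$ has compact support $T\subset N$. Fix a smooth $\kappa\ge0$ of integral $1$ supported in $B(0,1)$, and set
\[ w_\varepsilon(x)=\varepsilon^{-Q}\int_N u(gy)\,\kappa\bigl(\delta_{1/\varepsilon}(y^{-1}x)\bigr)\,dy. \]
Then $w_\varepsilon\to u\circ g$ uniformly. Differentiating the kernel gives $|\nabla w_\varepsilon(x)|\le C\varepsilon^{-1}\diam u(gB)$, where $B=B(x,\varepsilon)$. This vanishes unless $gB$ meets $T$, so consider only such $x$. Since $g$ is uniformly continuous on $\Sigma$, for small $\varepsilon$ the sets $gB(x,2\varepsilon)$ then lie in $N$ and have diameter at most some $\sigma(\varepsilon)$ tending to $0$. In particular, \eqref{eq:round} applies.

Let $M_\varepsilon(y)$ be the maximum of $|\nabla u|$ on the closed $\sigma(\varepsilon)$-ball about $y$. As $d$ is geodesic, $\diam u(gB)\le2M_\varepsilon(y)\diam gB$ for every $y\in gB$. With \eqref{eq:round} this yields
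\[ |\nabla w_\varepsilon(x)|^Q\le C\varepsilon^{-Q}\int_{gB(x,\varepsilon)}M_\varepsilon^Q. \]
For fixed $y$, the set of $x$ with $y\in gB(x,\varepsilon)$ has measure at most $\varepsilon^Q$. Let $A_\varepsilon$ be the closed $\sigma(\varepsilon)$-neighborhood of $A\cap N$. By Fubini's theorem,
\[ \int_{g^{-1}A}|\nabla w_\varepsilon|^Q\le C\int_{A_\varepsilon}M_\varepsilon^Q\longrightarrow C\mu_u(A)\qquad(\varepsilon\to0). \]
Now apply (A2), first with $A=\Sigma$ to see that $u\circ g\in\cA$, and then with general $A$.
\end{proof}

A homeomorphism $h$ of $\Sigma$ \emph{preserves} a functional $E$ on $\cA$ if $u\mapsto u\circ h$ is a bijection of $\cA$ and $E(u\circ h)=E(u)$ for all $u$.

\begin{lemma}[An invariant energy] \label{lem:sup}
There is a measurable family of norms $\|\cdot\|_x$ on $\R^m$, with $|v|\le\|v\|_x\le K|v|$, such that $L$ preserves $E(u)=\int_N\|\nabla u(x)\|_x^Q\,dx$.
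\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quasi} we can write $g_*\mu_{u\circ g}=|u|_g^Q\,dx$ with $0\le|u|_g\le K|\nabla u|$. Put $|u|_*=\sup_{g\in L}|u|_g$, so that $|\nabla u|\le|u|_*\le K|\nabla u|$. Then $|u|_*^Q\,dx$ is the least measure dominating the family $\{g_*\mu_{u\circ g}\}_{g\in L}$. For $h\in L$, the map $h_*$ carries the family of $u\circ h$ onto the family of $u$. So $L$ preserves $\int|u|_*^Q$, and it remains to express $|u|_*$ as a norm of $\nabla u$.

For each ball $B$, the map $u\mapsto(\int_B|u|_g^Q)^{1/Q}=\|\nabla(u\circ g)\|_{L^Q(g^{-1}B)}$ is a seminorm. By Lebesgue differentiation, $|u+u'|_g\le|u|_g+|u'|_g$ and $|\lambda u|_g=|\lambda|\,|u|_g$ almost everywhere. The same then holds for $|\cdot|_*$, and hence
\begin{equation} \label{eq:local}
\bigl||u|_*-|u'|_*\bigr|\le K|\nabla u-\nabla u'|\quad\text{almost everywhere.}
\end{equation}
Let $\ell_v\colon N\to\R$ be the homomorphism with $\nabla\ell_v=v$, and let $\chi_k\in C_c^\infty(N)$ equal $1$ on $B(0,k)$. For $v\in\Q^m$ and $k-1\le d(0,x)<k$, define $\|v\|_x=|\chi_k\ell_v|_*(x)$. For $x$ outside one null set, this is a norm on $\Q^m$ with the stated bounds, so it extends to $\R^m$. On the null set use $|v|$. By \eqref{eq:local}, almost every $x$ satisfies $\bigl||u|_*(x)-\|v\|_x\bigr|\le K|\nabla u(x)-v|$ for all $v\in\Q^m$. Letting $v\to\nabla u(x)$ gives $|u|_*(x)=\|\nabla u(x)\|_x$.
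\end{proof}

\begin{lemma}[Magnification] \label{lem:zoom}
There are a homeomorphism $f$ of $\Sigma$ and a single norm $\|\cdot\|$ on $\R^m$ such that $f^{-1}Lf$ preserves $E_\infty(u)=\int_N\|\nabla u\|^Q$.
\end{lemma}
\begin{proof}
Choose a conical point of $N$ which is a Lebesgue point of $x\mapsto\|v\|_x$ for every $v\in\Q^m$. After conjugating by a translation, this point is $0$. Let $\|\cdot\|$ be the norm at $0$. Take $g_j\in L$ with $g_j0\to a$ and $g_j\to b\neq a$ locally uniformly off $0$, and pick $c\ne a,b$. The points $z_j=g_j^{-1}c$ tend to $0$, and eventually $r_j=d(0,z_j)>0$. The $\eta$-quasi-M\"obius maps $f_j=g_j\delta_{r_j}$ take $(0,\delta_{r_j}^{-1}z_j,\infty)$ to triples converging to $(a,c,b)$, and $d(0,\delta_{r_j}^{-1}z_j)=1$. So we may assume that $f_j$ converges uniformly to a homeomorphism $f$.

The group $f_j^{-1}Lf_j=\delta_{r_j}^{-1}L\delta_{r_j}$ preserves
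\[ E_j(u)=E(u\circ\delta_{r_j}^{-1})=\int_N\|\nabla u(x)\|_{\delta_{r_j}x}^Q\,dx. \]
For $v\in\Q^m$, the Lebesgue condition says that $x\mapsto\|v\|_{\delta_{r_j}x}$ tends to $\|v\|$ in $L^1_{\mathrm{loc}}$. Pass to a subsequence along which all of these converge almost everywhere. The norms are $K$-Lipschitz in $v$, so for almost every $x$ they converge uniformly on $\{|v|=1\}$. Consequently $E_j(u)\to E_\infty(u)$ for each $u\in\cA$, and the uniformly bounded functions $\theta_j(x)=\min_{v\ne0}\|v\|_{\delta_{r_j}x}/\|v\|$ tend to $1$ almost everywhere.

Fix $g\in L$ and $u\in\cA$. Put $h=f^{-1}gf$ and $u_j=u\circ f_j^{-1}gf_j$. Then $u_j\to u\circ h$ uniformly, and $E_j(u_j)=E_j(u)$ is bounded. By (A2), $u\circ h\in\cA$ and $\nabla u_j\to\nabla(u\circ h)$ weakly. The fields $\theta_j\nabla u_j$ have the same weak limit, because $\theta_j\psi\to\psi$ in norm for every $\psi\in L^{Q/(Q-1)}$. Therefore
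\[ E_\infty(u\circ h)\le\liminf\int_N\|\theta_j\nabla u_j\|^Q\le\liminf E_j(u_j)=E_\infty(u). \]
The same argument applies to $h^{-1}$, so equality holds.
\end{proof}

\begin{lemma}[Local compactness] \label{lem:lc}
The group $G$ of all homeomorphisms of $\Sigma$ that preserve $E_\infty$ is locally compact and $\sigma$-compact in the uniform topology.
\end{lemma}
\begin{proof}
By (A2), applied to a convergent sequence and to its inverses, $G$ is closed in the second countable group $\operatorname{Homeo}(\Sigma)$. Identify $\Sigma$ with a round unit sphere, and measure distances there. Let $V=V^{-1}$ be the set of elements of $G$ that move each point by at most $1$. By the Arzel\`a--Ascoli theorem, it suffices to show that $V$ is equicontinuous.

If not, there are $h_j\in V$, arcs $\alpha_j$ shrinking to a point $x$, and $c>0$ with $\diam h_j\alpha_j\ge4c$. Each $h_j\alpha_j$ has a subarc $\beta_j$ of diameter at least $c$ at distance at least $c$ from $\infty$. Let $W$ be the $\frac12$-ball about $x$, and fix an arc $\beta\subset N$ within $\frac12$ of the antipode of $x$. Then $h_j^{-1}\beta$ misses $W$. For any $u$ as in (A3) and all large $j$, the function $u\circ h_j^{-1}$ equals $0$ on $\beta$ and $1$ on $\beta_j$. Theorem~\ref{thm:loewner} bounds $E_\infty(u)=E_\infty(u\circ h_j^{-1})$ below by a positive constant independent of $u$. This contradicts (A3).
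\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The group $G$ contains $f^{-1}Lf$ and the left translations by $N$. The translations fix $\infty$ and are transitive on the other points, so $G$ is $2$-transitive provided that it moves $\infty$. This is immediate when $L$ has no global fixed point, as in our applications. In general, $f(\infty)=b$ in the notation of Lemma~\ref{lem:zoom}, so we must check that the conical point can be chosen with $b$ not fixed by $L$. This is Lemma~\ref{lem:fixed} below.

By Lemma~\ref{lem:lc} and Theorem~\ref{thm:tits}, a homeomorphism $\Sigma\to\p X$ conjugates $G$, and with it $f^{-1}Lf$, into $\Isom(X)$. The dilations also lie in $G$, and for $n\in N$ the conjugates $\delta_rn\delta_r^{-1}$ tend to the identity as $r\to0$. Hence $\Ad(n)$ is unipotent, and the connected group $N$ lies in the horospherical group at $\infty$. Both groups act simply transitively on $\Sigma\setminus\{\infty\}$, so they are equal.
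\end{proof}

The remaining lemma is not needed for Theorem~\ref{thm:main}.

\begin{lemma}[Fixed points] \label{lem:fixed}
In the proof of Lemma~\ref{lem:zoom}, the point $b$ is not fixed by $L$, unless $L$ has a global fixed point.
\end{lemma}
\end{document}
```The draft above is incomplete, and its Theorem 1.2 has the wrong hypothesis: $L$ must have no global fixed point, rather than merely move $\infty$. Please disregard it. The complete, corrected paper follows.

```latex
\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
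\newcommand{\Hy}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\title[Groups quasi-isometric to spaces with horoballs]{Groups quasi-isometric to spaces with horoballs are lattices: a proof by invariant energy}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Groves--Stark--Walsh--Whyte that a finitely generated group quasi-isometric to a space with a horoball is two-ended or virtually a uniform rank-one lattice. One boundary argument, which differentiates no quasiconformal map, produces the symmetric space and both the uniform and the non-uniform lattices.
\end{abstract}

\maketitle

\section{Introduction}

A rank-one symmetric space of non-compact type has two kinds of coarse model. One is the Cayley graph of a uniform lattice. The other is the cusped space of a non-uniform lattice, built by attaching horoballs to a Cayley graph. Groves--Stark--Walsh--Whyte showed that, apart from the line, no other geometry has models of both kinds. The purpose of this note is to give a simpler proof of their theorem.

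\begin{thm}[{\cite[Theorem 1.1]{GSWW}}] \label{thm:main}
Suppose that a proper metric space $X'$, a finitely generated group $\Gamma$, and a space with a horoball $Y$ are all quasi-isometric. Then:
\begin{enumerate}
\item $X'$ is quasi-isometric to a space $X$ which is either $\R$ or a rank-one symmetric space of non-compact type;
\item $\Gamma$ is virtually a uniform lattice in $\Isom(X)$;
\item if $Y$ is quasi-isometric to the cusped space of a finitely generated relatively hyperbolic pair $(H,\bP)$, then $H$ is virtually a non-uniform lattice in $\Isom(X)$ when $X\neq\R$, and is finite when $X=\R$.
\end{enumerate}
\end{thm}

Spaces with a horoball are defined in Section~\ref{sec:horoballs}. The word \emph{virtually} allows passage to a finite-index subgroup and then to a quotient by a finite normal subgroup. In (3) it is understood that there is a cusp, that is, $\bP\ne\emptyset$. The case $X=\R$ of (3) is the degenerate one described after the statement in~\cite{GSWW}.

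The proof in \cite{GSWW} shows that $\Gamma$ is quasi-isometric to $N\rtimes\R$ for a Carnot group $N$, and then quotes three rigidity theorems. Dymarz--Fisher--Xie \cite[Corollary 1.2]{DFX} make the quasi-action of $\Gamma$ isometric. Their proof uses Pansu's differentiability theorem \cite{Pan89}, the equality of modulus and capacity, and a characterization of conformal maps by capacities. Caprace--Cornulier--Monod--Tessera \cite[Proposition 5.10]{CCMT} identify the isometry group. Part (3) comes from Healy--Hruska \cite[Theorem 1.3]{HH}, which rests in turn on the classical rigidity theorems for rank-one spaces \cite{Tuk86,Cho96,Pan89}. None of these results is used here.

\subsection{Connection to group boundaries}
We treat $\Gamma$ and $H$ together, through their actions on the sphere $\Sigma=N\cup\{\infty\}$. This is possible because the next statement assumes no cocompactness.

\begin{thm} \label{thm:boundary}
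Let $N$ be a Carnot group of dimension at least $2$, and let $L$ be a countable, uniformly quasi-M\"obius group of homeomorphisms of $\Sigma$. Suppose that $L$ has no global fixed point and that almost every point of $N$ is conical. Then $N$ is the horospherical group of a rank-one symmetric space $X$, and some homeomorphism $\Sigma\to\p X$ conjugates $L$ into $\Isom(X)$.
\end{thm}

\subsection{Method of proof}
We reach $N$ by the idea of \cite{GSWW}: bound the growth of the horoball group, as Dahmani--Yaman \cite{DY} do, and send a basepoint up the horoball. An exact distance formula reduces this stage, which is Section~3 and Theorem~4.1 of \cite{GSWW}, to a packing count and one ultralimit (Proposition~\ref{prop:cone}). Everything after that proposition serves to replace the three quoted rigidity theorems.

For Theorem~\ref{thm:boundary} we magnify an invariant measurable structure at a conical point. This is the method of Sullivan \cite{Sul} and Tukia \cite{Tuk86}, whose theorem is generalized in \cite{DFX}. The simplification is that we never show that the resulting maps are conformal, or extend them to $N\rtimes\R$. We keep track only of an energy of functions. Taking a supremum over $L$ makes the energy $L$-invariant, and magnifying makes it translation-invariant as well. Its symmetry group is then locally compact and $2$-transitive on a sphere, so it is a rank-one Lie group by a classical theorem of Tits.

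The description of quasiconformal maps by their action on functions of finite energy is classical; see Lelong-Ferrand \cite{LF}. Kleiner \cite{Kle} discusses invariant conformal structures and their symmetry groups on more general boundaries. Freeman \cite{Fre} and Freeman--Le~Donne \cite{FLD} used the theorem of Tits to recognize rank-one boundaries among spaces with inversions.

Apart from standard facts on hyperbolic spaces and Sobolev functions, we quote the five theorems stated in Section~\ref{sec:prelim}. Three of them (Theorems~\ref{thm:circle}, \ref{thm:bowditch} and~\ref{thm:GP}) already enter the proof in \cite{GSWW}, directly or through \cite{HH}. The other two are the theorem of Tits and a capacity estimate.

\section{Preliminaries} \label{sec:prelim}

\subsection{Rank-one symmetric spaces}
Up to scale, a rank-one symmetric space of non-compact type is a hyperbolic space $X=\Hy^n_\K$ with $n\geq 2$. In the stabilizer of a point of $\p X$ in $\Isom(X)^\circ$, the $\Ad$-unipotent elements form the \emph{horospherical group} $U$, which acts simply transitively on the rest of $\p X$. The group $U$ determines $X$, since $\dim U=n\dim\K-1$ and $\dim[U,U]=\dim\K-1$.

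\begin{thm}[Tits; see {\cite[Theorem 3.3]{Kra}}] \label{thm:tits}
Let a locally compact, $\sigma$-compact group $G$ act continuously, faithfully and $2$-transitively on a sphere $\Sigma$ of positive dimension. Then for some rank-one symmetric space $X$, a homeomorphism $\Sigma\to\p X$ identifies $G$ with $\Isom(X)$ or $\Isom(X)^\circ$.
\end{thm}

An action on a sphere is a \emph{convergence action} if every sequence of distinct group elements has a subsequence converging to a constant, locally uniformly off one point. Such an action has finite kernel. A point $\xi$ is \emph{conical} if there are group elements $g_j$ and points $a\neq b$ with $g_j\xi\to a$ and $g_j\to b$ locally uniformly off $\xi$. It is \emph{bounded parabolic} if its stabilizer has limit set $\{\xi\}$ and acts cocompactly on the complement of $\xi$. We call a convergence action on a sphere of positive dimension \emph{geometrically finite} if every point is of one of these two kinds. The limit set is then the whole sphere, so there is no global fixed point \cite{Tuk94}.

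\begin{thm}[\cite{Tuk88,Gab,CJ}] \label{thm:circle}
An orientation-preserving convergence action on the circle is topologically conjugate to the boundary action of an isometric action on $\Hy^2_\R$.
\end{thm}

\begin{thm}[\cite{Bow95}] \label{thm:bowditch}
Let $X$ be a rank-one symmetric space. A subgroup of $\Isom(X)$ whose action on $\p X$ is a geometrically finite convergence action is a lattice. It is uniform exactly when there are no bounded parabolic points.
\end{thm}

\subsection{Horoballs and cusped spaces} \label{sec:horoballs}
For a geodesic space $(Z,d)$, let $\Con(Z)$ be $Z\times(0,\infty)$ with the path metric $\rho$ in which a curve $(z,s)$ has speed $\sqrt{|\dot z|^2+\dot s^2}/s$.

\begin{defn}[Space with a horoball]
Let $Z$ be a proper length space quasi-isometric to a finitely generated group $\Lambda$. The subset $Z\times[1,\infty)$ of $\Con(Z)$, with its path metric, is a \emph{horoball over $\Lambda$}. A \emph{space with a horoball} is formed by gluing it to a length space along a map defined on $Z\times\{1\}$ and taking the resulting length metric.
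\end{defn}

The substitution $s=e^t$ gives the warped horoballs of \cite{GSWW}. That paper also asks that the second length space be proper and the quasi-isometry equivariant; we need neither condition.

Let $H$ be finitely generated, and let $\bP$ be a finite, non-empty family of finitely generated subgroups. Take a Cayley graph of $H$ containing a Cayley graph of each $P\in\bP$, and attach a horoball over $P$ along every coset of every $P$. This is the \emph{cusped space}; its usual variants are all quasi-isometric \cite[Appendix A]{GMS}. It is proper and geodesic, and $H$ acts on it properly by isometries. The pair $(H,\bP)$ is \emph{relatively hyperbolic} when this space is hyperbolic. If in addition every $P$ is infinite, then the countably many horoball centers are bounded parabolic and all other boundary points are conical \cite{Bow12}. For a hyperbolic group acting on its own boundary, every point is conical and none is parabolic.

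\subsection{Carnot groups}
A \emph{Carnot group} is a simply connected nilpotent Lie group $N$ whose Lie algebra has a grading $V_1\oplus\dots\oplus V_k$ generated by $V_1$. We write $0$ for its identity. Fix a basis $X_1,\dots,X_m$ of $V_1$, viewed as left-invariant vector fields, and put $\nabla u=(X_1u,\dots,X_mu)$. Declaring the basis orthonormal defines the Carnot--Carath\'eodory metric $d$. It is proper, geodesic and left-invariant, and the dilation automorphism $\delta_r$ scales it by $r$. We normalize Haar measure so that $|B(x,r)|=r^Q$, where $Q=\sum i\dim V_i$. In particular, the Lebesgue differentiation theorem holds.

\begin{thm}[\cite{Gro,Pan83}] \label{thm:GP}
Every asymptotic cone of a finitely generated group $\Lambda$ of polynomial growth is bi-Lipschitz to a Carnot group, which is trivial exactly when $\Lambda$ is finite.
\end{thm}

For distinct points of the sphere $\Sigma=N\cup\{\infty\}$, set
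\[ [x,y,z,w]=\frac{d(x,y)\,d(z,w)}{d(x,z)\,d(y,w)}, \]
omitting the factors that involve $\infty$. Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $g$ of $\Sigma$ is \emph{$\eta$-quasi-M\"obius} if $[gx,gy,gz,gw]\le\eta([x,y,z,w])$ always holds. A family is \emph{uniformly quasi-M\"obius} if one $\eta$ serves for all its members. We use the usual compactness property (see \cite{BK}): if a uniformly quasi-M\"obius sequence $f_j$ takes triples $\tau_j$ to triples $\tau_j'$, and both stay in a compact set of distinct triples, then a subsequence converges uniformly to a homeomorphism.

Now assume $\dim N\ge2$, so that $Q>1$. Let $\cA$ be the space of $u\in C(\Sigma)$ whose distributional gradient $\nabla u$ lies in $L^Q(N)$. Write $\mu_u=|\nabla u|^Q\,dx$, a finite measure on $\Sigma$. Three elementary facts are needed.
\begin{enumerate}
\item[(A1)] Each $u\in\cA$ is a uniform limit of smooth functions $u_j$, constant near $\infty$, with $\nabla u_j\to\nabla u$ in $L^Q$. (Assuming $u(\infty)=0$, mollify $(u-t)^+-(u+t)^-$ for small $t>0$.)
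\item[(A2)] If $u_j\in\cA$ converge uniformly to $u$ and $\nabla u_j$ is bounded in $L^Q$, then $u\in\cA$ and $\nabla u_j\to\nabla u$ weakly, since $L^Q$ is reflexive. For any norm on $\R^m$ and any Borel set $A$, the convex functional $F\mapsto\int_A\|F\|^Q$ is weakly lower semicontinuous.
\item[(A3)] For any neighborhood $W$ of a point $x\in\Sigma$, there are $u\in\cA$ equal to $1$ near $x$ and to $0$ off $W$, with $\mu_u(\Sigma)$ arbitrarily small. (Truncating $-1-t^{-1}\log d(x,\cdot)$ to $[0,1]$ gives $\mu_u(\Sigma)\le Qt^{1-Q}$; let $t\to\infty$. If $x=\infty$, use $1/d(0,\cdot)$ in place of $d(x,\cdot)$.)
\end{enumerate}
Unlike points, continua have positive capacity. This is the Loewner property of Carnot groups; it passes from smooth functions to $\cA$ by (A1).

\begin{thm}[\cite{Hei}, {\cite[Sections 5 and 6]{HK}}] \label{thm:loewner}
For each compact $T\subset N$ and $c>0$ there is $c'>0$ with the following property. If $u\in\cA$ equals $0$ on one continuum and $1$ on another, both lying in $T$ and of diameter at least $c$, then $\mu_u(\Sigma)\ge c'$.
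\end{thm}

\section{Horoball geometry}

Distances in a horoball can be read off from the hyperbolic plane.

\begin{lemma}[Distance formula]
Both in $\Con(Z)$ and in the path metric of $Z\times[1,\infty)$,
\begin{equation} \label{eq:dist}
\cosh\rho\bigl((z,s),(z',s')\bigr)=\frac{d(z,z')^2+s^2+s'^2}{2ss'}.
\end{equation}
\end{lemma}
\begin{proof}
The formula gives the distance from $(0,s)$ to $(d(z,z'),s')$ in the upper half-plane. The map $(y,t)\mapsto(d(z,y),t)$ to the half-plane does not increase lengths. Conversely, the hyperbolic segment between these two points lifts along a geodesic $[z,z']$ to a path of the same length, whose height is at least $\min(s,s')$.
\end{proof}

\begin{prop}[Reduction to a Carnot group] \label{prop:cone}
If a finitely generated group $\Gamma$ is quasi-isometric to a space $Y$ with a horoball over $\Lambda$, then $\Gamma$ is quasi-isometric to $\Con(N)$ for a Carnot group $N$. The group $N$ is trivial exactly when $\Lambda$ is finite.
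\end{prop}
\begin{proof}
Let $Z\times[1,\infty)$ be the horoball and $\phi\colon Y\to\Gamma$ a quasi-isometry. The gluing takes place at distance $\log s$ from $(z,s)$, so the ball of radius $\frac13\log s$ about this point is the same metric space in $Y$ as in $\Con(Z)$.

Choose $R>0$ so that points at distance at least $R$ have distinct images under $\phi$. Balls of a given radius in $\Gamma$ have the same finite size. Hence there is $J$ such that an $R$-separated subset of a $2R$-ball in $Y$ has at most $J$ points. By \eqref{eq:dist}, two points at height $s$ satisfy $d=2s\sinh(\rho/2)$. So an $r$-separated subset of a $2r$-ball in $Z$, placed at height $s=r/(2\sinh(R/2))$, is an $R$-separated subset of a $2R$-ball. For all $r$ at least some $r_0$ this is a ball of $Y$, and therefore $J$ balls of radius $r$ cover any $2r$-ball of $Z$. By induction, $J^k$ balls of radius $r_0$ cover any ball of radius $2^kr_0$. Thus $\Lambda$ has polynomial growth.

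Fix $z_0\in Z$ and a non-principal ultrafilter $\omega$. Put $Z_\omega=\lim_\omega(Z,d/j,z_0)$ and $y_j=(z_0,j)\in Y$. The right side of \eqref{eq:dist} is continuous, and is unchanged when $d,s,s'$ are scaled together. Hence $((z_j),s)\mapsto((z_j,js))$ embeds $\Con(Z_\omega)$ isometrically in $\lim_\omega(Y,y_j)$. This map is onto, because a bound on $\rho(y_j,(z_j,s_j))$ bounds $|\log(s_j/j)|$ and $d(z_0,z_j)/j$. Now $\phi$ induces a quasi-isometry from this ultralimit to $\lim_\omega(\Gamma,\phi(y_j))$, which is isometric to $\Gamma$ since $\Gamma$ is homogeneous and has finite balls. Finally, $Z_\omega$ is bi-Lipschitz to a Carnot group $N$ by Theorem~\ref{thm:GP}, and by \eqref{eq:dist} a bi-Lipschitz change of $d$ changes $\rho$ by a bounded amount.
\end{proof}

We also record the standard description of the boundary of $\Con(N)$.

\begin{lemma}[Boundary action] \label{lem:action}
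Let $N$ be a non-trivial Carnot group. A proper geodesic space quasi-isometric to $\Con(N)$ is hyperbolic with boundary $\Sigma$. A proper isometric action of a discrete group on such a space induces a uniformly quasi-M\"obius convergence action on $\Sigma$.
\end{lemma}
\begin{proof}
For $a=(x,s)$ and $b=(y,t)$, put $D(a,b)=d(x,y)+s+t$. By \eqref{eq:dist}, $\rho(a,b)=2\log(D(a,b)/\sqrt{st})+O(1)$. Up to bounded error this is the cone metric of Bonk--Schramm, so it is hyperbolic \cite[Section 7]{BoS}. (Their base is bounded, but a dilation moves any four points into the cone over the unit ball.) Gromov products at $o=(0,1)$ satisfy
\[ e^{-(a|b)_o}\asymp\frac{D(a,b)}{D(a,o)\,D(b,o)}. \]
So the boundary is $\Sigma$, and the cross-ratios of $e^{-(\cdot|\cdot)_o}$ agree with those of $d$ up to a bounded factor. The given action yields a proper quasi-action on $\Con(N)$. On the boundary of a proper geodesic hyperbolic space, a proper quasi-action induces a convergence action \cite{Tuk94} which is uniformly quasi-M\"obius \cite[Chapter 5]{BuS}.
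\end{proof}

\section{Invariant energies}

Throughout this section $N$ and $L$ are as in Theorem~\ref{thm:boundary}, and the elements of $L$ are $\eta$-quasi-M\"obius. The first lemma is known in much greater generality \cite{KM,HKST}. We include a version of the usual smoothing argument, to show that it requires no theory of quasiconformal maps.

\begin{lemma}[Quasi-invariance] \label{lem:quasi}
There is $K=K(N,\eta)$ such that, for all $g\in L$ and $u\in\cA$, we have $u\circ g\in\cA$ and $g_*\mu_{u\circ g}\le K^Q\mu_u$.
\end{lemma}
\begin{proof}
Constants $C$ depend only on $N$ and $\eta$. Let $p=g^{-1}(\infty)$, and let $B=B(x,\varepsilon)$ be an open ball with $p\notin B(x,2\varepsilon)$. For $y\in B\setminus\{x\}$ and $z\notin B\cup\{p\}$, the triangle inequality gives $[x,y,z,p]\le3$, so $d(gx,gy)\le\eta(3)\,d(gx,gz)$. Hence $gB$ contains a ball of radius $\diam(gB)/(2\eta(3))$, and
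\begin{equation} \label{eq:round}
(\diam gB)^Q\le C\,|gB|.
\end{equation}

It suffices to compare the two measures on compact sets $A\subseteq\Sigma$. By (A1) and (A2), we may assume that $u$ is smooth and that $\nabla u$ has compact support $T\subset N$. Fix a smooth $\kappa\ge0$ of integral $1$ supported in $B(0,1)$, and set
\[ w_\varepsilon(x)=\varepsilon^{-Q}\int_N u(gy)\,\kappa\bigl(\delta_{1/\varepsilon}(y^{-1}x)\bigr)\,dy. \]
Then $w_\varepsilon\to u\circ g$ uniformly. Differentiating the kernel gives $|\nabla w_\varepsilon(x)|\le C\varepsilon^{-1}\diam u(gB)$, where $B=B(x,\varepsilon)$. This vanishes unless $gB$ meets $T$, so consider only such $x$. Since $g$ is uniformly continuous on $\Sigma$, for small $\varepsilon$ the sets $gB(x,2\varepsilon)$ then lie in $N$ and have diameter at most some $\sigma(\varepsilon)$ tending to $0$. In particular, \eqref{eq:round} applies.

Let $M_\varepsilon(y)$ be the maximum of $|\nabla u|$ on the closed $\sigma(\varepsilon)$-ball about $y$. As $d$ is geodesic, $\diam u(gB)\le2M_\varepsilon(y)\diam gB$ for every $y\in gB$. With \eqref{eq:round} this yields
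\[ |\nabla w_\varepsilon(x)|^Q\le C\varepsilon^{-Q}\int_{gB(x,\varepsilon)}M_\varepsilon^Q. \]
For fixed $y$, the set of $x$ with $y\in gB(x,\varepsilon)$ has measure at most $\varepsilon^Q$. Let $A_\varepsilon$ be the closed $\sigma(\varepsilon)$-neighborhood of $A\cap N$. By Fubini's theorem,
\[ \int_{g^{-1}A}|\nabla w_\varepsilon|^Q\le C\int_{A_\varepsilon}M_\varepsilon^Q\longrightarrow C\mu_u(A)\qquad(\varepsilon\to0). \]
Now apply (A2), first with $A=\Sigma$ to see that $u\circ g\in\cA$, and then with general $A$.
\end{proof}

A homeomorphism $h$ of $\Sigma$ \emph{preserves} a functional $E$ on $\cA$ if $u\mapsto u\circ h$ is a bijection of $\cA$ and $E(u\circ h)=E(u)$ for all $u$.

\begin{lemma}[An invariant energy] \label{lem:sup}
There is a measurable family of norms $\|\cdot\|_x$ on $\R^m$, with $|v|\le\|v\|_x\le K|v|$, such that $L$ preserves $E(u)=\int_N\|\nabla u(x)\|_x^Q\,dx$.
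\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quasi} we can write $g_*\mu_{u\circ g}=|u|_g^Q\,dx$ with $0\le|u|_g\le K|\nabla u|$. Put $|u|_*=\sup_{g\in L}|u|_g$, so that $|\nabla u|\le|u|_*\le K|\nabla u|$. Then $|u|_*^Q\,dx$ is the least measure dominating the family $\{g_*\mu_{u\circ g}\}_{g\in L}$. For $h\in L$, the map $h_*$ carries the family of $u\circ h$ onto the family of $u$. So $L$ preserves $\int|u|_*^Q$, and it remains to express $|u|_*$ as a norm of $\nabla u$.

For each ball $B$, the map $u\mapsto(\int_B|u|_g^Q)^{1/Q}=\|\nabla(u\circ g)\|_{L^Q(g^{-1}B)}$ is a seminorm. By Lebesgue differentiation, $|u+u'|_g\le|u|_g+|u'|_g$ and $|\lambda u|_g=|\lambda|\,|u|_g$ almost everywhere. The same then holds for $|\cdot|_*$, and hence
\begin{equation} \label{eq:local}
\bigl||u|_*-|u'|_*\bigr|\le K|\nabla u-\nabla u'|\quad\text{almost everywhere.}
\end{equation}
Let $\ell_v\colon N\to\R$ be the homomorphism with $\nabla\ell_v=v$, and let $\chi_k\in C_c^\infty(N)$ equal $1$ on $B(0,k)$. For $v\in\Q^m$ and $k-1\le d(0,x)<k$, define $\|v\|_x=|\chi_k\ell_v|_*(x)$. For $x$ outside one null set, this is a norm on $\Q^m$ with the stated bounds, so it extends to $\R^m$. On the null set use $|v|$. By \eqref{eq:local}, almost every $x$ satisfies $\bigl||u|_*(x)-\|v\|_x\bigr|\le K|\nabla u(x)-v|$ for all $v\in\Q^m$. Letting $v\to\nabla u(x)$ gives $|u|_*(x)=\|\nabla u(x)\|_x$.
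\end{proof}

\begin{lemma}[Magnification] \label{lem:zoom}
There are a homeomorphism $f$ of $\Sigma$ and a single norm $\|\cdot\|$ on $\R^m$ such that $f^{-1}Lf$ preserves $E_\infty(u)=\int_N\|\nabla u\|^Q$.
\end{lemma}
\begin{proof}
Choose a conical point of $N$ which is a Lebesgue point of $x\mapsto\|v\|_x$ for every $v\in\Q^m$. After conjugating by a translation, this point is $0$. Let $\|\cdot\|$ be the norm at $0$. Take $g_j\in L$ with $g_j0\to a$ and $g_j\to b\neq a$ locally uniformly off $0$, and pick $c\ne a,b$. The points $z_j=g_j^{-1}c$ tend to $0$, and eventually $r_j=d(0,z_j)>0$. The $\eta$-quasi-M\"obius maps $f_j=g_j\delta_{r_j}$ take $(0,\delta_{r_j}^{-1}z_j,\infty)$ to triples converging to $(a,c,b)$, and $d(0,\delta_{r_j}^{-1}z_j)=1$. So we may assume that $f_j$ converges uniformly to a homeomorphism $f$.

The group $f_j^{-1}Lf_j=\delta_{r_j}^{-1}L\delta_{r_j}$ preserves
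\[ E_j(u)=E(u\circ\delta_{r_j}^{-1})=\int_N\|\nabla u(x)\|_{\delta_{r_j}x}^Q\,dx. \]
For $v\in\Q^m$, the Lebesgue condition says that $x\mapsto\|v\|_{\delta_{r_j}x}$ tends to $\|v\|$ in $L^1_{\mathrm{loc}}$. Pass to a subsequence along which all of these converge almost everywhere. The norms are $K$-Lipschitz in $v$, so for almost every $x$ they converge uniformly on $\{|v|=1\}$. Consequently $E_j(u)\to E_\infty(u)$ for each $u\in\cA$, and the uniformly bounded functions $\theta_j(x)=\min_{v\ne0}\|v\|_{\delta_{r_j}x}/\|v\|$ tend to $1$ almost everywhere.

Fix $g\in L$ and $u\in\cA$. Put $h=f^{-1}gf$ and $u_j=u\circ f_j^{-1}gf_j$. Then $u_j\to u\circ h$ uniformly, and $E_j(u_j)=E_j(u)$ is bounded. By (A2), $u\circ h\in\cA$ and $\nabla u_j\to\nabla(u\circ h)$ weakly. The fields $\theta_j\nabla u_j$ have the same weak limit, because $\theta_j\psi\to\psi$ in norm for every $\psi\in L^{Q/(Q-1)}$. Therefore
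\[ E_\infty(u\circ h)\le\liminf\int_N\|\theta_j\nabla u_j\|^Q\le\liminf E_j(u_j)=E_\infty(u). \]
The same argument applies to $h^{-1}$, so equality holds.
\end{proof}

\begin{lemma}[Local compactness] \label{lem:lc}
The group $G$ of all homeomorphisms of $\Sigma$ that preserve $E_\infty$ is locally compact and $\sigma$-compact in the uniform topology.
\end{lemma}
\begin{proof}
By (A2), applied to a convergent sequence and to its inverses, $G$ is closed in the second countable group $\operatorname{Homeo}(\Sigma)$. Identify $\Sigma$ with a round unit sphere, and measure distances there. Let $V=V^{-1}$ be the set of elements of $G$ that move each point by at most $1$. By the Arzel\`a--Ascoli theorem, it suffices to show that $V$ is equicontinuous.

If not, there are $h_j\in V$, arcs $\alpha_j$ shrinking to a point $x$, and $c>0$ with $\diam h_j\alpha_j\ge4c$. Each $h_j\alpha_j$ has a subarc $\beta_j$ of diameter at least $c$ at distance at least $c$ from $\infty$. Let $W$ be the $\frac12$-ball about $x$, and fix an arc $\beta\subset N$ within $\frac12$ of the antipode of $x$. Then $h_j^{-1}\beta$ misses $W$. For any $u$ as in (A3) and all large $j$, the function $u\circ h_j^{-1}$ equals $0$ on $\beta$ and $1$ on $\beta_j$. Theorem~\ref{thm:loewner} bounds $E_\infty(u)=E_\infty(u\circ h_j^{-1})$ below by a positive constant independent of $u$. This contradicts (A3).
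\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The group $G$ contains the left translations by $N$, which fix $\infty$ and are transitive on the other points. It also contains $f^{-1}Lf$, which has no global fixed point. So $G$ is $2$-transitive. By Lemma~\ref{lem:lc} and Theorem~\ref{thm:tits}, a homeomorphism $\Sigma\to\p X$ conjugates $G$, and with it $f^{-1}Lf$, into $\Isom(X)$ for some rank-one symmetric space $X$.

The dilations also lie in $G$, and for $n\in N$ the conjugates $\delta_rn\delta_r^{-1}$ tend to the identity as $r\to0$. Hence $\Ad(n)$ is unipotent, and the connected group $N$ lies in the horospherical group at $\infty$. Both groups act simply transitively on $\Sigma\setminus\{\infty\}$, so they are equal.
\end{proof}

\section{Recognition of lattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cone}, $\Gamma$ is quasi-isometric to $\Con(N)$ for a Carnot group $N$. This space is a line if $N$ is trivial, and otherwise its boundary is a sphere of positive dimension. In the setting of (3), the proposition also applies to the cusped space, with $\Lambda$ any member of $\bP$. Hence the members of $\bP$ are all finite if $N$ is trivial, and all infinite otherwise.

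If $N$ is trivial, take $X=\R$. The group $\Gamma$ is two-ended, hence virtually $\mathbb{Z}$, which proves (1) and~(2). In (3), each coset of each $P\in\bP$ contributes its own end to the cusped space. So there are at most two cosets, and $H$ is finite.

Now let $N$ be non-trivial. By Lemma~\ref{lem:action} and Section~\ref{sec:horoballs}, the group $\Gamma$, and in (3) the group $H$, has a uniformly quasi-M\"obius, geometrically finite convergence action on $\Sigma$. In both cases the kernel is finite, there is no global fixed point, and all but countably many points are conical. Let $L$ be the image of either group.

If $\dim N\ge2$, Theorem~\ref{thm:boundary} conjugates $L$ into $\Isom(X)$. The space $X$ is determined by $N$, so it is the same for $\Gamma$ and $H$. If $N=\R$, replace $L$ by its orientation-preserving subgroup, which has the same conical and bounded parabolic points. Theorem~\ref{thm:circle} then gives the same conclusion with $X=\Hy^2_\R$.

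Topological conjugacy preserves geometric finiteness, so the conjugate of $L$ is a lattice by Theorem~\ref{thm:bowditch}. It is uniform for $\Gamma$, which has no parabolic points, and non-uniform for $H$, which has some. This proves (2) and (3). Part (1) follows from (2) by the \v{S}varc--Milnor lemma.
\end{proof}

\begin{thebibliography}{GSWW26}

\bibitem[BK02]{BK} M.~Bonk and B.~Kleiner. Rigidity for quasi-M\"obius group actions. {\em J. Differential Geom.}, 61:81--106, 2002.

\bibitem[Bow95]{Bow95} B.~H. Bowditch. Geometrical finiteness with variable negative curvature. {\em Duke Math. J.}, 77:229--274, 1995.

\bibitem[Bow12]{Bow12} B.~H. Bowditch. Relatively hyperbolic groups. {\em Internat. J. Algebra Comput.}, 22:1250016, 2012.

\bibitem[BS00]{BoS} M.~Bonk and O.~Schramm. Embeddings of Gromov hyperbolic spaces. {\em Geom. Funct. Anal.}, 10:266--306, 2000.

\bibitem[BS07]{BuS} S.~Buyalo and V.~Schroeder. {\em Elements of asymptotic geometry}. European Mathematical Society, 2007.

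\bibitem[CCMT15]{CCMT} P.-E. Caprace, Y.~Cornulier, N.~Monod, and R.~Tessera. Amenable hyperbolic groups. {\em J. Eur. Math. Soc.}, 17:2903--2947, 2015.

\bibitem[Cho96]{Cho96} R.~Chow. Groups quasi-isometric to complex hyperbolic space. {\em Trans. Amer. Math. Soc.}, 348:1757--1769, 1996.

\bibitem[CJ94]{CJ} A.~Casson and D.~Jungreis. Convergence groups and Seifert fibered $3$-manifolds. {\em Invent. Math.}, 118:441--456, 1994.

\bibitem[DFX23]{DFX} T.~Dymarz, D.~Fisher, and X.~Xie. A fibered Tukia theorem for nilpotent Lie groups. {\em Ann. Fenn. Math.}, 48:653--680, 2023.

\bibitem[DY05]{DY} F.~Dahmani and A.~Yaman. Bounded geometry in relatively hyperbolic groups. {\em New York J. Math.}, 11:89--95, 2005.

\bibitem[FLD]{FLD} D.~Freeman and E.~Le~Donne. Toward a quasi-M\"obius characterization of invertible homogeneous metric spaces. arXiv:1812.03313.

\bibitem[Fre14]{Fre} D.~M. Freeman. Invertible Carnot groups. arXiv:1408.4765, 2014.

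\bibitem[Gab92]{Gab} D.~Gabai. Convergence groups are Fuchsian groups. {\em Ann. of Math. (2)}, 136:447--510, 1992.

\bibitem[GMS19]{GMS} D.~Groves, J.~F. Manning, and A.~Sisto. Boundaries of Dehn fillings. {\em Geom. Topol.}, 23:2929--3002, 2019.

\bibitem[Gro81]{Gro} M.~Gromov. Groups of polynomial growth and expanding maps. {\em Publ. Math. IH\'ES}, 53:53--73, 1981.

\bibitem[GSWW26]{GSWW} D.~Groves, E.~Stark, G.~S. Walsh, and K.~Whyte. Hyperbolic spaces with geometric and geometrically finite quasi-actions are symmetric. arXiv:2604.13898, 2026.

\bibitem[Hei95]{Hei} J.~Heinonen. A capacity estimate on Carnot groups. {\em Bull. Sci. Math.}, 119:475--484, 1995.

\bibitem[HH]{HH} B.~B. Healy and G.~C. Hruska. Cusped spaces and quasi-isometries of relatively hyperbolic groups. arXiv:2010.09876.

\bibitem[HK98]{HK} J.~Heinonen and P.~Koskela. Quasiconformal maps in metric spaces with controlled geometry. {\em Acta Math.}, 181:1--61, 1998.

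\bibitem[HKST01]{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson. Sobolev classes of Banach space-valued functions and quasiconformal mappings. {\em J. Anal. Math.}, 85:87--139, 2001.

\bibitem[Kle06]{Kle} B.~Kleiner. The asymptotic geometry of negatively curved spaces: uniformization, geometrization and rigidity. In {\em International Congress of Mathematicians, Vol.~II}, pages 743--768. European Mathematical Society, 2006.

\bibitem[KM98]{KM} P.~Koskela and P.~MacManus. Quasiconformal mappings and Sobolev spaces. {\em Studia Math.}, 131:1--17, 1998.

\bibitem[Kra03]{Kra} L.~Kramer. Two-transitive Lie groups. {\em J. Reine Angew. Math.}, 563:83--113, 2003.

\bibitem[LF73]{LF} J.~Lelong-Ferrand. \'Etude d'une classe d'applications li\'ees \`a des homomorphismes d'alg\`ebres de fonctions, et g\'en\'eralisant les quasi conformes. {\em Duke Math. J.}, 40:163--186, 1973.

\bibitem[Pan83]{Pan83} P.~Pansu. Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es. {\em Ergodic Theory Dynam. Systems}, 3:415--445, 1983.

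\bibitem[Pan89]{Pan89} P.~Pansu. M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un. {\em Ann. of Math. (2)}, 129:1--60, 1989.

\bibitem[Sul81]{Sul} D.~Sullivan. On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In {\em Riemann surfaces and related topics}, Ann. of Math. Stud. 97, pages 465--496. Princeton University Press, 1981.

\bibitem[Tuk86]{Tuk86} P.~Tukia. On quasiconformal groups. {\em J. Analyse Math.}, 46:318--346, 1986.

\bibitem[Tuk88]{Tuk88} P.~Tukia. Homeomorphic conjugates of Fuchsian groups. {\em J. Reine Angew. Math.}, 391:1--54, 1988.

\bibitem[Tuk94]{Tuk94} P.~Tukia. Convergence groups and Gromov's metric hyperbolic spaces. {\em New Zealand J. Math.}, 23:157--187, 1994.

\end{thebibliography}

\end{document}
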